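\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grp}{\mathcal{G}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\nlft}{\mathcal{F}_\alpha}
\newcommand{\blk}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\renewcommand{\epsilon}{\varepsilon}

\title{Inverting the $SU(2n)$-valued nonlinear Fourier transform by spectral factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexis, Becker, Oliveira e Silva and Thiele that the $SU(2n)$-valued nonlinear Fourier transform has a unique and stable inverse on functions with outer diagonal blocks. Each nonlinear Fourier coefficient is read off from the quotient of two outer factors of one bounded matrix weight. The proof also improves the stability estimate to an $L^1\to\ell^\infty$ Lipschitz bound with an explicit constant independent of $n$.
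\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{ABOT}, Alexis, Becker, Oliveira e Silva and Thiele introduced a nonlinear Fourier transform (NLFT) with values in $SU(2n)$ and proved an existence, uniqueness and stability theorem for its inverse. The purpose of this note is to prove that theorem more simply.

The $SU(2)$-valued NLFT was studied by Tsai \cite{Tsai}, following the $SU(1,1)$ theory in \cite{TT}. Its inverse computes the phase factors of quantum signal processing. This was observed in \cite{AMT}, where the inverse was constructed for data bounded by a constant less than $2^{-1/2}$. All scalar Szeg\H o functions were treated in \cite{ALMTW} by means of an unbounded self-adjoint operator, and \cite{ABOT} extends that method to matrices. See \cite{AT} for a recent survey.

We recall the setting of \cite{ABOT}. Fix $n\ge1$ and a function $\alpha:\{0,1\}\to\{0,1\}$. The Hilbert--Schmidt and operator norms of a matrix are $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $\con$ is the set of complex $n\times n$ matrices with $\|F\|_\infty<1$. The upper triangular $n\times n$ matrices with positive diagonal form a group $\grp_0$, and their adjoints form a group $\grp_1$. We abbreviate $X^{-*}=(X^*)^{-1}$.

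The unit circle $\T$ carries its uniform probability measure, and statements about functions on $\T$ are meant almost everywhere. We put $\|X\|_{L^2}^2=\int_\T\|X\|_2^2$. The Hardy spaces of the unit disc $\D$, scalar or matrix-valued, are written $H^p$. A square matrix function $\Phi\in H^\infty$ is \emph{outer} if
\[
\log\lvert\det\Phi(0)\rvert=\int_\T\log\lvert\det\Phi\rvert>-\infty .
\]
The class $\mathbf S$ of \emph{Szeg\H o functions} consists of the measurable $B:\T\to\con$ with
\[
\int_\T\log\det(\Id-BB^*)>-\infty ,
\]
and $\mathbf S^\epsilon$ is the subclass with $\|B(z)\|_\infty\le1-\epsilon$ on $\T$. The $n\times n$ blocks of a function $M:\T\to U(2n)$ are labeled
\[
M=\blk ABCD ,
\]
and subscripts on $M$ pass to its blocks. We call $M$ \emph{normalized} if
\[
A^*,D\in H^\infty,\qquad A(\infty):=\int_\T A\in\grp_{\alpha(0)},\qquad D(0)\in\grp_{\alpha(1)} .
\]

\begin{definition}
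The set $\mathbf B_\alpha$ consists of the normalized functions $M:\T\to SU(2n)$ with $B,C\in\mathbf S$ and with $A^*$ and $D$ outer.
\end{definition}

The following completion result, \cite[Theorem 1.2]{ABOT}, is needed to define the transform. We reprove it in Section \ref{sec:outer}.

\begin{theorem}\label{thm:completion}
Given $B\in\mathbf S$, exactly one normalized function $\T\to U(2n)$ has upper right block $B$ and has $A^*$ and $D$ outer. This function, written $Y_\alpha(B)$, lies in $\mathbf B_\alpha$. It is constant if $B$ is.
\end{theorem}

Let $\ell^2(\Z;\con)$ be the set of sequences in $\con$ with $\sum_j\|F_j\|_2^2<\infty$. Put $Z=\diag(z^{1/2}\Id,z^{-1/2}\Id)$. The branch of the square root is irrelevant, because $Z$ only occurs in conjugations
\[
Z^j\blk ABCD Z^{-j}=\blk{A}{z^jB}{z^{-j}C}{D}.
\]

\begin{definition}\label{def:nlft}
For $F\in\ell^2(\Z;\con)$ and integers $k<l$, let
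\begin{equation}\label{eq:product}
M_{k,l}:=\prod_{k\le j<l}^{\curvearrowright}Z^jY_\alpha(F_j)Z^{-j},
\end{equation}
where $j$ increases to the right. The NLFT $\nlft(F)$ is the $L^2$ limit of $M_{k,l}$ as $k\to-\infty$ and $l\to\infty$.
\end{definition}

Section \ref{sec:forward} shows that this limit exists and is the transform defined in \cite{ABOT}. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $B\in\mathbf S$. Exactly one sequence $F\in\ell^2(\Z;\con)$ satisfies
\[
\nlft(F)=Y_\alpha(B),
\]
and this sequence obeys the Plancherel identity
\begin{equation}\label{eq:plancherel}
\sum_{j\in\Z}\log\det(\Id-F_jF_j^*)=\int_\T\log\det(\Id-BB^*).
\end{equation}
If $\epsilon>0$ and $F,F'$ correspond to $B,B'\in\mathbf S^\epsilon$, then
\begin{equation}\label{eq:lipschitz}
\sup_{j\in\Z}\|F_j-F_j'\|_2\le\frac{2\sqrt2}{\epsilon}\int_\T\|B-B'\|_2 .
\end{equation}
\end{theorem}

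This is \cite[Theorem 1.6]{ABOT} with a stronger Lipschitz bound. The bound stated there is
\[
\sup_{j\in\Z}\|F_j-F_j'\|_\infty\le C_{\epsilon,n}\|B-B'\|_{L^2},
\]
and by Cauchy--Schwarz it follows from \eqref{eq:lipschitz} with $C_{\epsilon,n}=2\sqrt2/\epsilon$. For comparison, the bound for phase factors in \cite[Theorem 1]{ALMTW}, where $n=1$, has the $L^2$ norm on the right and a constant of order $\epsilon^{-3}$. We do not address Lipschitz bounds in $\ell^2$; see \cite{AMO} for negative results in that direction.

The proof rests on a formula for the inverse. For $j\in\Z$, consider the bounded weight
\begin{equation}\label{eq:weight}
W_j:=\blk{\Id}{z^{-j}B}{z^jB^*}{\Id}.
\end{equation}
Write $W_j=\Phi_j^*\Phi_j=\Lambda_j^*\Lambda_j$ with $\Phi_j$ and $\Lambda_j$ outer, where $\Phi_j(0)$ is block upper triangular and $\Lambda_j(0)$ is block lower triangular. With the diagonal blocks normalized according to $\alpha$, we will see that
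\begin{equation}\label{eq:formula}
Y_\alpha(F_j)=\Phi_j(0)\Lambda_j(0)^{-1}.
\end{equation}

The proof in \cite{ABOT} first characterizes the transforms of half-line sequences. It then splits $Y_\alpha(B)$ into two such transforms by inverting an operator with symbol built from $A^{-1}B$. As this symbol is unbounded, the operator has to be defined by regularization and shown to be self-adjoint. The Lipschitz bound uses, in addition, a quantitative continuity theorem for spectral factors. None of these steps is needed here. Our one tool is the spectral factorization theorem of Wiener and Masani \cite{WM}, which already underlies the definition of $Y_\alpha(B)$. We include its short proof, so that only scalar Hardy space theory is taken for granted.

The underlying factorization problem is classical. In inverse scattering for the nonlinear Schr\"odinger equation with integrable potential, one regroups the columns of two Jost solutions to factor a $2\times2$ matrix of the form \eqref{eq:weight}. This is the Riemann problem of Zakharov and Shabat, as presented in \cite[Part I, Chapter II]{FT}, and \eqref{eq:regroup} below is its discrete block analog. The Janashia--Lagvilava method \cite{EJL,JLE} uses a similar relation in the other direction: it computes spectral factors by multiplying triangular factors by special unitary functions. For finite sequences and $n=1$, the inverse NLFT is related to triangular factorization of structured matrices in \cite{NY,NSYL}. What we add is that the classical formulation works under the Szeg\H o condition alone, with a determinant argument in place of asymptotic analysis, and that it yields \eqref{eq:lipschitz} directly.

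The remaining theorem in the introduction of \cite{ABOT} is the half-line characterization. Although we do not use it, we give a brief proof in Appendix \ref{sec:half}. A glossary follows the references.

\section{Outer factors and the proof of Theorem \ref{thm:completion}}\label{sec:outer}

\subsection{Outer functions}

The scalar facts quoted here can be found in \cite[Chapter II]{Garnett}. Jensen's inequality says that $\log|f(0)|\le\int_\T\log|f|$ for $f\in H^\infty$. Adding two such inequalities gives the following.
\begin{itemize}
\item[(O1)] If $f,g\in H^\infty$ are scalar and $fg$ is outer, then $f$ and $g$ are outer.
\end{itemize}
Smirnov's maximum principle says that if $f,g\in H^\infty$, $g$ is outer and $f/g$ is bounded on $\T$, then $f/g\in H^\infty$. Cramer's rule extends this to matrices.
\begin{itemize}
\item[(O2)] If $X,\Phi\in H^\infty$, $\Phi$ is outer and $X\Phi^{-1}$ is bounded on $\T$, then $X\Phi^{-1}\in H^\infty$.
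\end{itemize}
We also use that $H^2\cap L^\infty=H^\infty$, and that $X$ is constant if $X,X^*\in H^1$.

\subsection{Spectral factorization}

A \emph{triangular group} is a group of matrices which, after a reordering of the coordinates, consists of all upper triangular matrices with positive diagonal. Examples are $\grp_0$ and $\grp_1$. Given a triangular group $\grp$, the Gram--Schmidt process writes every invertible matrix, uniquely and continuously, as a unitary matrix times an element of $\grp$. This is the QR factorization. In particular, $\Id$ is the only unitary element of $\grp$.

A \emph{weight} is a bounded measurable function $W$ from $\T$ to the positive definite matrices of some size, with $\int_\T\log\det W>-\infty$. An \emph{outer factor} of $W$ is an outer function $\Phi$ with $\Phi^*\Phi=W$ on $\T$.

\begin{lemma}[\cite{WM}]\label{lem:spectral}
Every weight has an outer factor, unique up to multiplication on the left by a constant unitary matrix. Hence, for each triangular group $\grp$, exactly one outer factor $\Phi$ has $\Phi(0)\in\grp$.
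\end{lemma}

\begin{proof}
If $\Phi,\Phi'$ are outer factors of $W$, then $\Phi'\Phi^{-1}$ is unitary on $\T$, with adjoint $\Phi(\Phi')^{-1}$. Both lie in $H^\infty$ by (O2), so they are constant.

For existence we use the projection argument of Helson and Lowdenslager \cite{HL}. Assume first that $W\ge t\Id$ for some $t>0$. Then $\int_\T\trc(X_2^*WX_1)$ is an equivalent inner product on matrix-valued $H^2$. Let $X$ be the component of $\Id$ orthogonal to $zH^2$ in this inner product. Then $X(0)=\Id$, and the orthogonality says that $X^*W\in H^2$. The hermitian function $X^*WX\in H^1$ is therefore a constant $K$, and $K\ge t\int_\T X^*X\ge t\Id$. The $H^2$ functions
\[
\Phi:=K^{-1/2}X^*W\qquad\text{and}\qquad XK^{-1/2}
\]
are inverse to each other, whence $\Phi^*\Phi=X^{-*}KX^{-1}=W$. Thus both are bounded, and $\Phi$ is outer by (O1) applied to their determinants.

For general $W$, let $\Phi_t$ be an outer factor of $W+t\Id$. Along some sequence $t\to0$, these converge weakly in $H^2$ to a function $\Phi$. For each measurable $\Omega\subset\T$ and each vector $v$, weak lower semicontinuity of the norm gives $\int_\Omega|\Phi v|^2\le\int_\Omega v^*Wv$. Hence $\Phi^*\Phi\le W$ and $\Phi\in H^\infty$. Since $\Phi_t(0)\to\Phi(0)$, Jensen's inequality yields
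\begin{align*}
\int_\T\log\det W&\le\lim_{t\to0}\int_\T\log\det(W+t\Id)=2\log\lvert\det\Phi(0)\rvert\\
&\le\int_\T\log\det(\Phi^*\Phi)\le\int_\T\log\det W .
\end{align*}
So equality holds throughout. Thus $\Phi$ is outer and $\det(\Phi^*\Phi)=\det W$, which together with $\Phi^*\Phi\le W$ forces $\Phi^*\Phi=W$.

The last assertion follows from the QR factorization of $\Phi(0)$.
\end{proof}

We need stability of outer factors only at the origin. The identity in the next proof is a finite difference version of the linearization behind Wilson's algorithm for spectral factorization \cite{Wilson}.

\begin{lemma}\label{lem:stable}
Let $\Phi,\Phi'$ be outer factors of weights $W,W'\ge\epsilon\Id$, where $\epsilon>0$. If $\Phi(0)$ and $\Phi'(0)$ lie in the same triangular group, then
\[
\|\Phi'(0)\Phi(0)^{-1}-\Id\|_2\le\frac1\epsilon\int_\T\|W-W'\|_2 .
\]
\end{lemma}

\begin{proof}
The inverses of $\Phi$ and $\Phi'$ have operator norm at most $\epsilon^{-1/2}$ on $\T$, and so lie in $H^\infty$ by (O2). Put $X=\Phi'(0)\Phi(0)^{-1}$. Integrating the identity
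\[
\Phi'\Phi^{-1}-\bigl(\Phi(\Phi')^{-1}\bigr)^*=(\Phi')^{-*}(W'-W)\Phi^{-1}
\]
over $\T$ gives
\[
\|X-X^{-*}\|_2\le\frac1\epsilon\int_\T\|W-W'\|_2 .
\]
The matrices $X$ and $X^{-*}$ are triangular on opposite sides, so the nonzero off-diagonal entries of $X$ appear unchanged in $X-X^{-*}$. Each diagonal entry $x$ of $X$ is positive, so $|x-1|\le|x-x^{-1}|$. Hence $\|X-\Id\|_2\le\|X-X^{-*}\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:completion}}

A unitary function $M$ with upper right block $B$ satisfies
\begin{equation}\label{eq:completion}
AA^*=\Id-BB^*,\qquad D^*D=\Id-B^*B,\qquad CA^*+DB^*=0 .
\end{equation}
The first two right sides are weights with the same determinant. By Lemma \ref{lem:spectral}, there is exactly one choice of outer $A^*$ and $D$ with $A^*(0)\in\grp_{1-\alpha(0)}$ and $D(0)\in\grp_{\alpha(1)}$. The third equation then forces $C=-DB^*A^{-*}$. This proves uniqueness.

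With these choices,
\[
CC^*+DD^*=D\bigl(B^*(\Id-BB^*)^{-1}B+\Id\bigr)D^*=D(\Id-B^*B)^{-1}D^*=\Id .
\]
Together with \eqref{eq:completion}, this shows $MM^*=\Id$. It also shows $C\in\mathbf S$, as $D$ is outer. The functions $\det A^*$ and $\det D$ are outer factors of the same scalar weight and are positive at $0$, so they are equal. Taking determinants in
\[
M\blk{A^*}{0}{B^*}{\Id}=\blk{\Id}{B}{0}{D}
\]
now gives $\det M=1$, so $M\in\mathbf B_\alpha$. Finally, a constant weight $W$ has the constant outer factor $W^{1/2}$. Hence $M$ is constant if $B$ is, and by QR factorization it then depends continuously on $B\in\con$. \qed

\section{The NLFT of square summable sequences}\label{sec:forward}

The material of this section is standard; compare \cite{TT,Tsai} and \cite[Sections 3 and 4]{ABOT}. For $F\in\con$, write
\[
\blk EFGH:=Y_\alpha(F),\qquad \mu(F):=-\log\det(\Id-FF^*).
\]
Every constant unitary matrix with diagonal blocks $E\in\grp_{\alpha(0)}$ and $H\in\grp_{\alpha(1)}$ is of this form. Indeed, $\Id-FF^*=EE^*$ is then positive definite, so $F\in\con$ and Theorem \ref{thm:completion} applies. By \eqref{eq:completion},
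\begin{equation}\label{eq:detEH}
\det E=\det H=e^{-\mu(F)/2}.
\end{equation}
Expressing $\mu$ through singular values, we see that
\begin{equation}\label{eq:mu}
\|F\|_2^2\le\mu(F),\qquad\text{and}\qquad \mu(F)\le2\|F\|_2^2\quad\text{if }\|F\|_2^2\le\tfrac12 .
\end{equation}
So a sequence in $\con$ is square summable if and only if $\sum_j\mu(F_j)<\infty$.

\begin{lemma}\label{lem:forward}
Let $F\in\ell^2(\Z;\con)$. The products \eqref{eq:product} converge in $L^2$ as $k\to-\infty$, as $l\to\infty$, or both, which defines $M_{k,l}$ for $-\infty\le k<l\le\infty$. Each $M_{k,l}$ is $SU(2n)$-valued and normalized, the functions $B_{k,l}$ and $C_{k,l}^*$ have frequency support in $[k,l)$, and
\begin{gather}
-2\log\det A_{k,l}(\infty)=-2\log\det D_{k,l}(0)=\sum_{k\le j<l}\mu(F_j),\label{eq:sumrule}\\
\|M_{k,l}-\Id\|_{L^2}^2\le2\sum_{k\le j<l}\mu(F_j).\label{eq:tail}
\end{gather}
Moreover, $M_{k,l}=M_{k,j}M_{j,l}$ for $k<j<l$.
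\end{lemma}

\begin{proof}
Let $k,l$ be finite and multiply out \eqref{eq:product} blockwise. In each resulting term, the off-diagonal blocks $z^jF_j$ and $z^{-j}G_j$ alternate, say at positions $j_1<\dots<j_m$. Put $s=j_1-j_2+j_3-\dots\pm j_m$. The term has frequency $s$ if it lies in the first block row, and $-s$ otherwise. In the off-diagonal blocks $m$ is odd, so $j_1\le s\le j_m$. In the diagonal blocks $m$ is even, so $s<0$ unless $m=0$. This gives the frequency supports of all four blocks, as well as
\[
A_{k,l}(\infty)=E_k\cdots E_{l-1},\qquad D_{k,l}(0)=H_k\cdots H_{l-1}.
\]
Thus $M_{k,l}$ is normalized, and \eqref{eq:sumrule} follows from \eqref{eq:detEH}. By unitarity,
\[
\|M_{k,l}-\Id\|_{L^2}^2=2\trc(\Id-A_{k,l}(\infty))+2\trc(\Id-D_{k,l}(0)).
\]
Applying $1-x\le-\log x$ to the diagonal entries of these triangular matrices gives \eqref{eq:tail}.

Multiplication by a unitary function preserves the $L^2$ norm. So by \eqref{eq:tail}, appending factors at either end of \eqref{eq:product} moves the product by at most $(2\sum\mu(F_j))^{1/2}$, where the sum runs over the new indices. Hence the limits exist, and all assertions pass to them. For the normalization, note that the limits of $A_{k,l}(\infty)$ and $D_{k,l}(0)$ are invertible by \eqref{eq:sumrule}, and that an invertible limit of elements of a triangular group lies in that group.
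\end{proof}

In particular, $\nlft(F)=M_{-\infty,0}M_{0,\infty}$. This product is the definition used in \cite{ABOT}, where the two factors are limits in a metric that dominates the $L^2$ distance.

\section{The inverse NLFT}\label{sec:inverse}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Fix $B\in\mathbf S$. We first define a sequence $F$ by \eqref{eq:formula}. Next we show that any preimage of $Y_\alpha(B)$ produces the outer factors $\Phi_j$, and so equals $F$. To see that $F$ is a preimage, we let $j\to\pm\infty$ in $Z^j\Phi_jZ^{-j}$. The Lipschitz bound then comes from Lemma \ref{lem:stable}, and the Plancherel identity from \eqref{eq:sumrule}.

\subsection{Definition of the coefficients}

Let $\mathcal U$ and $\mathcal L$ be the sets of constant matrices
\[
\blk PQ0S\qquad\text{and}\qquad\blk P0RS,
\]
respectively, with $P^*\in\grp_{\alpha(0)}$, $S\in\grp_{\alpha(1)}$ and $Q,R$ arbitrary. Both are triangular groups.

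The function $W_j=Z^{-j}W_0Z^j$ in \eqref{eq:weight} is a weight, because on $\T$
\begin{equation}\label{eq:Wfacts}
\|W_j-\Id\|_\infty=\|B\|_\infty<1,\qquad\det W_j=\det(\Id-BB^*).
\end{equation}
Let
\[
\Phi_j=\blk{P_j}{Q_j}{R_j}{S_j}
\]
be its outer factor with $\Phi_j(0)\in\mathcal U$. Since $R_{j+1}(0)=0$, the function
\[
\Lambda_j:=Z\Phi_{j+1}Z^{-1}=\blk{P_{j+1}}{zQ_{j+1}}{z^{-1}R_{j+1}}{S_{j+1}}
\]
lies in $H^\infty$, and $\Lambda_j(0)\in\mathcal L$. It has the same determinant as $\Phi_{j+1}$, and $\Lambda_j^*\Lambda_j=ZW_{j+1}Z^{-1}=W_j$. So $\Lambda_j$ is a second outer factor of $W_j$. By Lemma \ref{lem:spectral},
\begin{equation}\label{eq:step}
\Phi_j=Y_j\Lambda_j\qquad\text{for a constant unitary matrix}\qquad Y_j=\blk{E_j}{F_j}{G_j}{H_j}.
\end{equation}
For the rest of this section, $F=(F_j)_{j\in\Z}$ is the sequence defined by \eqref{eq:step}.

\begin{lemma}\label{lem:coefficients}
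We have $F\in\ell^2(\Z;\con)$ and $Y_j=Y_\alpha(F_j)$ for all $j$.
\end{lemma}

\begin{proof}
At $z=0$, the upper left block of $\Lambda_j=Y_j^*\Phi_j$ and the lower right block of $\Phi_j=Y_j\Lambda_j$ read
\begin{equation}\label{eq:atzero}
P_{j+1}(0)=E_j^*P_j(0),\qquad S_j(0)=H_jS_{j+1}(0).
\end{equation}
Hence $E_j\in\grp_{\alpha(0)}$ and $H_j\in\grp_{\alpha(1)}$. As noted at the start of Section \ref{sec:forward}, this implies $F_j\in\con$ and $Y_j=Y_\alpha(F_j)$.

By outerness and \eqref{eq:Wfacts}, the number $\delta:=\det\Phi_j(0)=\det P_j(0)\det S_j(0)>0$ does not depend on $j$. The diagonal blocks of $\Phi_j^*\Phi_j$ equal $\Id$, so $P_j$ and $S_j$ have operator norm at most $1$ on $\T$, and hence at $0$. Thus $\delta\le\det S_j(0)\le1$. By \eqref{eq:detEH} and \eqref{eq:atzero}, for all integers $k<l$,
\[
\sum_{k\le j<l}\mu(F_j)=2\log\frac{\det S_l(0)}{\det S_k(0)}\le-2\log\delta .\qedhere
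\]
\end{proof}

It will be convenient to conjugate \eqref{eq:step} by $Z^j$. With
\begin{equation}\label{eq:Psi}
\Psi_j:=Z^j\Phi_jZ^{-j}=\blk{P_j}{z^jQ_j}{z^{-j}R_j}{S_j},
\end{equation}
it becomes
\begin{equation}\label{eq:recursion}
\Psi_j=Z^jY_\alpha(F_j)Z^{-j}\,\Psi_{j+1}.
\end{equation}

\subsection{Uniqueness of the preimage}

\begin{lemma}\label{lem:unique}
If $\tilde F\in\ell^2(\Z;\con)$ and $\nlft(\tilde F)=Y_\alpha(B)$, then $\tilde F=F$.
\end{lemma}

\begin{proof}
In this proof, $M_{k,l}$ denotes the products formed from $\tilde F$. Let $M=Y_\alpha(B)$ and
\[
N:=\blk{\Id}{B}{0}{D},\qquad\text{so that}\qquad N^*N=W_0 .
\]
Fix $j$ and write $M=M_-M_+$ with $M_-=M_{-\infty,j}$ and $M_+=M_{j,\infty}$. The first block column of $N$ is that of the identity, and the second is that of $M$. So $M_-^*N$ consists of the first block column of $M_-^*$ and the second of $M_+$, and
\begin{equation}\label{eq:regroup}
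Z^{-j}M_-^*NZ^j=\blk{A_-^*}{z^{-j}B_+}{z^jB_-^*}{D_+}.
\end{equation}
Call this function $\Phi$. By Lemma \ref{lem:forward}, the right side shows that $\Phi\in H^\infty$ and $\Phi(0)\in\mathcal U$. The left side shows that $\Phi^*\Phi=W_j$, and that $\det\Phi=\det D$ is outer. By Lemma \ref{lem:spectral} we have $\Phi=\Phi_j$, that is, $M_{-\infty,j}^*N=\Psi_j$. As this holds for every $j$,
\[
Z^jY_\alpha(\tilde F_j)Z^{-j}=M_{-\infty,j}^*M_{-\infty,j+1}=\Psi_j\Psi_{j+1}^{-1}.
\]
Comparison with \eqref{eq:recursion} gives $\tilde F_j=F_j$.
\end{proof}

\subsection{Existence of the preimage}

\begin{lemma}\label{lem:exist}
We have $\nlft(F)=Y_\alpha(B)$.
\end{lemma}

\begin{proof}
Let $M_{k,l}$ be the products formed from $F$, and let $M=\nlft(F)$. By \eqref{eq:recursion}, we have $\Psi_k=M_{k,0}\Phi_0$ for $k<0$ and $\Psi_l=M_{0,l}^*\Phi_0$ for $l>0$. By Lemma \ref{lem:forward}, the functions $\Psi_j$ therefore converge in $L^2$ as $j\to\pm\infty$, with limits
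\[
\Psi_-=M_{-\infty,0}\Phi_0,\qquad\Psi_+=M_{0,\infty}^*\Phi_0 .
\]
These limits are bounded and satisfy
\begin{equation}\label{eq:limits}
\Psi_-=M\Psi_+,\qquad\Psi_\pm^*\Psi_\pm=W_0,\qquad\det\Psi_\pm=\det\Phi_0 .
\end{equation}

In \eqref{eq:Psi}, any fixed Fourier coefficient of $z^jQ_j$ vanishes for large $j$, and any fixed Fourier coefficient of $z^{-j}R_j$ vanishes for large $-j$. Hence
\[
\Psi_-=\blk{P_-}{Q_-}{0}{S_-},\qquad\Psi_+=\blk{P_+}{0}{R_+}{S_+},
\]
with $P_\pm,S_\pm\in H^\infty$. The product $\det P_\pm\det S_\pm=\det\Phi_0$ is outer, so all four diagonal blocks are outer by (O1). Their values at $0$ are thus invertible limits of $P_j(0)$ and $S_j(0)$, which gives
\[
P_\pm(0)^*\in\grp_{\alpha(0)},\qquad S_\pm(0)\in\grp_{\alpha(1)} .
\]

The second identity in \eqref{eq:limits} contains the equations
\[
P_-^*P_-=\Id,\qquad S_+^*S_+=\Id,\qquad P_-^*Q_-=B .
\]
Uniqueness of outer factors gives $P_-=S_+=\Id$, and then $Q_-=B$. The second block column of $M\Psi_+=\Psi_-$ and the first block column of $M^*\Psi_-=\Psi_+$ now show that
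\[
M=\blk{P_+^*}{B}{*}{S_-}.
\]
So $M$ is unitary and normalized, with $P_+$ and $S_-$ outer. By Theorem \ref{thm:completion}, it equals $Y_\alpha(B)$.
\end{proof}

\subsection{The Lipschitz bound}

\begin{lemma}\label{lem:lipschitz}
Let $B,B'\in\mathbf S^\epsilon$, and let $F,F'$ be the sequences they define through \eqref{eq:step}. Then \eqref{eq:lipschitz} holds.
\end{lemma}

\begin{proof}
Fix $j$, and mark the objects built from $B'$ with a prime. On $\T$ we have $W_j,W_j'\ge\epsilon\Id$ by \eqref{eq:Wfacts}, and $\|W_j-W_j'\|_2=\sqrt2\,\|B-B'\|_2$. Put
\[
U:=\Phi_j'(0)\Phi_j(0)^{-1},\qquad L:=\Lambda_j'(0)\Lambda_j(0)^{-1}.
\]
By \eqref{eq:step}, both $UY_j$ and $Y_j'L$ equal $\Phi_j'(0)\Lambda_j(0)^{-1}$. Hence
\[
Y_j'-Y_j=(U-\Id)Y_j-Y_j'(L-\Id).
\]
Since $Y_j$ and $Y_j'$ are unitary, Lemma \ref{lem:stable} for the groups $\mathcal U$ and $\mathcal L$ gives
\[
\|F_j-F_j'\|_2\le\|U-\Id\|_2+\|L-\Id\|_2\le\frac{2\sqrt2}{\epsilon}\int_\T\|B-B'\|_2 .\qedhere
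\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}: the Plancherel identity}

After Lemmas \ref{lem:coefficients}--\ref{lem:lipschitz}, only \eqref{eq:plancherel} remains. The lower right block $D$ of $\nlft(F)=Y_\alpha(B)$ is outer. So by \eqref{eq:sumrule} and \eqref{eq:completion},
\[
-\sum_{j\in\Z}\mu(F_j)=2\log\det D(0)=\int_\T\log\det(D^*D)=\int_\T\log\det(\Id-BB^*).
\]
This proves Theorem \ref{thm:main}. \qed

\appendix

\section{Sequences on the half-line}\label{sec:half}

This appendix is independent of Section \ref{sec:inverse}. It follows the layer stripping strategy of \cite{Tsai,ABOT}, with each step written as a QR factorization.

Let $\mathbf K$ be the set of normalized functions $M:\T\to U(2n)$ with $B,C^*\in H^\infty$. Let $\mathbf J$ be the set of functions $\diag(J_1,J_2):\T\to U(2n)$ with $J_1^*,J_2\in H^\infty$. For $M\in\mathbf K$ and $J\in\mathbf J$, the means of the diagonal blocks multiply, so
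\begin{equation}\label{eq:KJ}
MJ\in\mathbf K\quad\text{if and only if}\quad J\in\mathbf K .
\end{equation}
The space $\mathbf H_\alpha^+$ of \cite{ABOT} consists of the $SU(2n)$-valued $M\in\mathbf K$ with the following property: if $M=M'J$ with $J\in\mathbf J$ and with $M'\in\mathbf K$ also $SU(2n)$-valued, then $J=\Id$. Its metric is
\[
d(M,M')=\|M-M'\|_{L^2}+\lvert\log\det A(\infty)-\log\det A'(\infty)\rvert .
\]

\begin{theorem}[{\cite[Theorem 1.5]{ABOT}}]\label{thm:half}
The NLFT maps $\ell^2(\Z_{\ge0};\con)$ homeomorphically onto $\mathbf H_\alpha^+$.
\end{theorem}

By Lemma \ref{lem:forward}, the NLFT maps $\ell^2(\Z_{\ge0};\con)$ into $\mathbf K$. We deduce the theorem from the following decomposition.

\begin{lemma}\label{lem:half}
Every $M\in\mathbf K$ equals $\nlft(F)J$ for exactly one pair $F\in\ell^2(\Z_{\ge0};\con)$, $J\in\mathbf J$. Each $F_j$ depends continuously on $M$ in the $L^2$ norm.
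\end{lemma}

\begin{proof}
We claim that exactly one pair $F_0\in\con$, $M_1\in\mathbf K$ satisfies
\begin{equation}\label{eq:strip}
M=Y_\alpha(F_0)\,ZM_1Z^{-1}.
\end{equation}
Integrating \eqref{eq:strip} gives $\int_\T M=Y_\alpha(F_0)\diag(A_1(\infty),D_1(0))$. This is a QR factorization, so $F_0$ and $M_1$ are unique and depend continuously on $M$.

For existence, note that both block columns of $\int_\T M$ have rank $n$. They are orthogonal to each other, as one sees by evaluating $A^*B+C^*D=0$ at the origin. Gram--Schmidt within each block column gives $\int_\T M=Y\diag(T_0,T_1)$ with $Y$ unitary and $T_i\in\grp_{\alpha(i)}$. The diagonal blocks of $Y$ are $A(\infty)T_0^{-1}$ and $D(0)T_1^{-1}$, so $Y=Y_\alpha(F_0)$ for some $F_0\in\con$. Since $Y^*M$ has mean $\diag(T_0,T_1)$, the function $M_1:=Z^{-1}Y^*MZ$ lies in $\mathbf K$. This proves the claim.

Iterating \eqref{eq:strip} yields $F_j\in\con$ and $M_l\in\mathbf K$ with
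\[
M=M_{0,l}\,Z^lM_lZ^{-l},\qquad D(0)=H_0\cdots H_{l-1}D_l(0).
\]
As $\det D_l(0)\le1$, equation \eqref{eq:detEH} gives $\sum_j\mu(F_j)\le-2\log\det D(0)$. So $F$ is square summable, and $Z^lM_lZ^{-l}$ converges in $L^2$ to $J:=\nlft(F)^*M$. Any fixed Fourier coefficient of $z^lB_l$ or $z^{-l}C_l$ vanishes for large $l$. Hence $J\in\mathbf J$.

Conversely, let $M=\nlft(F)J$ be any decomposition as in the statement. Then $J\in\mathbf K$ by \eqref{eq:KJ}. By Lemma \ref{lem:forward} and \eqref{eq:KJ}, the functions $M_l:=Z^{-l}M_{l,\infty}Z^lJ$ lie in $\mathbf K$. They satisfy $M_0=M$ and $M_l=Y_\alpha(F_l)ZM_{l+1}Z^{-1}$. By the claim, $M$ determines $F$, and hence $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By Lemma \ref{lem:half}, the NLFT is injective on $\ell^2(\Z_{\ge0};\con)$ and its image contains $\mathbf H_\alpha^+$. Suppose that $\nlft(F)=M'J$ with $M'\in\mathbf K$ and $J\in\mathbf J$, and decompose $M'=\nlft(F')J'$. Uniqueness gives $J'J=\Id$. So both $J$ and $J^*$ lie in $\mathbf J$, and $J$ is constant. By \eqref{eq:KJ}, its diagonal blocks are unitary elements of triangular groups, so $J=\Id$. The image is therefore exactly $\mathbf H_\alpha^+$.

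It remains to compare the topologies. For $F^{(m)},F\in\ell^2(\Z_{\ge0};\con)$, consider the conditions
\begin{equation}\label{eq:tight}
F_j^{(m)}\to F_j\ \text{ for every }j,\qquad\lim_{l\to\infty}\limsup_{m\to\infty}\sum_{j\ge l}\mu(F_j^{(m)})=0 .
\end{equation}
By \eqref{eq:mu}, they hold if and only if $F^{(m)}\to F$ in $\ell^2$. Given the first condition, the second is equivalent to $\sum_j\mu(F_j^{(m)})\to\sum_j\mu(F_j)$. By \eqref{eq:sumrule}, this says that the logarithmic term of $d(\nlft(F^{(m)}),\nlft(F))$ tends to zero. Convergence of the transforms in $L^2$ implies the first condition, by Lemma \ref{lem:half}. Conversely, \eqref{eq:tight} implies convergence of the transforms in $L^2$, by \eqref{eq:tail} and the continuity of $Y_\alpha$ on $\con$. So \eqref{eq:tight} is also equivalent to convergence in $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABOT}
M.~Alexis, L.~Becker, D.~Oliveira e Silva, and C.~Thiele.
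An $SU(2n)$-valued nonlinear Fourier transform.
arXiv:2601.03987, 2026.

\bibitem{ALMTW}
M.~Alexis, L.~Lin, G.~Mnatsakanyan, C.~Thiele, and J.~Wang.
Infinite quantum signal processing for arbitrary Szeg\H o functions.
\emph{Comm. Pure Appl. Math.}, 79(1):123--174, 2026.

\bibitem{AMO}
M.~Alexis, G.~Mnatsakanyan, and K.~Oganesyan.
Quantitative possibilities for Baxter's theorem in nonlinear Fourier analysis.
arXiv:2610.01711, 2026.

\bibitem{AMT}
M.~Alexis, G.~Mnatsakanyan, and C.~Thiele.
Quantum signal processing and nonlinear Fourier analysis.
\emph{Rev. Mat. Complut.}, 37(3):655--694, 2024.

\bibitem{AT}
M.~Alexis and C.~Thiele.
Nonlinear Fourier series.
arXiv:2611.26477, 2026.

\bibitem{EJL}
L.~Ephremidze, G.~Janashia, and E.~Lagvilava.
An analytic proof of the matrix spectral factorization theorem.
arXiv:0710.3937, 2007.

\bibitem{FT}
L.~D. Faddeev and L.~A. Takhtajan.
\emph{Hamiltonian Methods in the Theory of Solitons}.
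Springer, 1987.

\bibitem{Garnett}
J.~B. Garnett.
\emph{Bounded Analytic Functions}.
Revised first edition, Springer, 2007.

\bibitem{HL}
H.~Helson and D.~Lowdenslager.
Prediction theory and Fourier series in several variables.
\emph{Acta Math.}, 99:165--202, 1958.

\bibitem{JLE}
G.~Janashia, E.~Lagvilava, and L.~Ephremidze.
A new method of matrix spectral factorization.
arXiv:0909.5361, 2009.

\bibitem{NSYL}
H.~Ni, R.~Sarkar, L.~Ying, and L.~Lin.
Inverse nonlinear fast Fourier transform on $SU(2)$ with applications to quantum signal processing.
arXiv:2505.12615, 2025.

\bibitem{NY}
H.~Ni and L.~Ying.
Fast phase factor finding for quantum signal processing.
arXiv:2410.06409, 2024.

\bibitem{TT}
T.~Tao and C.~Thiele.
Nonlinear Fourier analysis.
arXiv:1201.5129, 2012.

\bibitem{Tsai}
Y.-J. Tsai.
\emph{$SU(2)$ non-linear Fourier transform}.
PhD thesis, UCLA, 2005.

\bibitem{WM}
N.~Wiener and P.~Masani.
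The prediction theory of multivariate stochastic processes, I.
\emph{Acta Math.}, 98:111--150, 1957.

\bibitem{Wilson}
G.~T. Wilson.
The factorization of matricial spectral densities.
\emph{SIAM J. Appl. Math.}, 23:420--426, 1972.

\end{thebibliography}

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

\begin{tabular}{l p{0.72\textwidth}}
$\con$ & Strict contractions of size $n\times n$\\
$\grp_0$, $\grp_1$ & Upper and lower triangular groups of size $n$\\
$\mathcal U$, $\mathcal L$ & Block upper and block lower triangular groups of size $2n$\\
$\mathbf S$, $\mathbf S^\epsilon$ & Szeg\H o functions, and those bounded by $1-\epsilon$\\
$Y_\alpha(B)$ & The completion of $B$ given by Theorem \ref{thm:completion}\\
$\mu(F)$ & $-\log\det(\Id-FF^*)$\\
$M_{k,l}$ & The NLFT of a sequence restricted to $[k,l)$\\
$W_j$ & The weight \eqref{eq:weight}\\
$\Phi_j$, $\Lambda_j$ & The outer factors of $W_j$ with $\Phi_j(0)\in\mathcal U$, $\Lambda_j(0)\in\mathcal L$\\
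$\Psi_j$ & $Z^j\Phi_jZ^{-j}$
\end{tabular}

\end{document}
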